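\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\e{\epsilon}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\I{{\cal I}}
\def\D{{\cal D}_\Pi}
\def\pa{\partial}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\centerline{\large\bf Heterotic Black Holes to All Orders in String Loops}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exact black hole solutions of the perturbatively exact two-derivative action of the heterotic string on $K3\times T^2$. The one-loop term $h(T,U)$ of the prepotential is arbitrary, and no expansion in the string coupling is made. We show that at any fixed $T,U$ this term can be absorbed into constant theta angles and a shift of the dilaton. Every solution of axion-dilaton gravity with two vector fields is therefore a solution to all loop orders, with shifted electric charges. This gives non-extremal rotating dyonic black holes with a running dilaton, and their entropy. The first-order magnetic black hole found by Iofa is completed to an exact solution. Its singularity is not smeared: according to the sign of $h$, the supersymmetric solution has a regular horizon or a repulson singularity. In the second case there is a regular extremal black hole above the BPS bound. For cubic $h$ the construction also covers unequal magnetic charges.
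\end{abstract}

\section{Introduction}

String theory makes definite predictions for the quantum corrections to gravity, and black holes are a natural place to look for their effects. The heterotic string on $K3\times T^2$ is a favourable case. Its $N=2$ prepotential is corrected only at one loop \cite{afgnt,wikalu}, so the two-derivative action of the vector multiplets is known to all orders of perturbation theory. However, the correction $h(T,U)$ is a transcendental function of the torus moduli \cite{hm}, and it enters the equations of motion nonlinearly.

Iofa \cite{iofa} solved these equations to first order in the loop parameter $\e$, for the extremal black hole with two equal magnetic charges. His supersymmetric solution is
\be\label{first}
g^{ii}=-g_{00}=\frac{r}{r+P}\left(1-\frac{\kappa P}{r}\right)+O(\e^2),\qquad
\kappa=\frac{\e h}{2TU}.
\ee
For $h<0$ this expression stays finite and positive at $r=0$, and he suggested that string loops smear the singularity.

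Beyond first order, supersymmetric solutions are determined implicitly by the stabilisation equations \cite{bls}, and their entropy is given in \cite{bcdklm}. Much less is known without supersymmetry. Non-extremal solutions with running scalars have been found for special approximations to the corrected prepotential \cite{bds,emv}. For a general prepotential, the explicit non-extremal solutions of \cite{gops,emv} have constant scalars.

In this paper we prove a non-renormalization theorem which holds for arbitrary $h$ and does not require the solution to have any symmetry or supersymmetry. If $T$ and $U$ are constant and the field strengths lie in the two-plane selected by these moduli, a tree-level solution is an exact solution of the loop-corrected equations. Only the relation of the field $S$ to the dilaton, and the electric charges, are changed.

We thus obtain exact black holes with arbitrary mass, angular momentum and asymptotic axion-dilaton, and with an open set of all eight charges. The charges fix $T$ and $U$. A special case is the exact form of (\ref{first}),
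\be\label{exact}
g_{ii}=-g^{00}=\left(1+\frac Pr\right)\left(1+\frac{\kappa P}{r}\right),\qquad
e^{\phi}=\frac{r+P}{r+\kappa P}.
\ee
For $\kappa>0$ it has a regular horizon. For $\kappa<0$ it is singular at $r=|\kappa|P$, and the extremal black hole is a non-supersymmetric solution, obtained by replacing $\kappa$ with $|\kappa|$.

In Sect.~2 we collect the tree-level solutions. In Sect.~3 we describe the loop-corrected action and isolate the part of $h$ which is a theta angle. The theorem is proved in Sect.~4 and applied to black holes in Sect.~5. Sect.~6 compares the results with earlier work and states their range of validity. Appendix A treats supersymmetric solutions with unequal charges, and Appendix B contains the estimate of the gauge couplings used in the proof.

\section{Charged 4D black holes at the string tree level}

We keep the hypermultiplets constant and set Newton's constant to one. The action for the metric, the scalars $z^i=(S,T,U)$ and the four vector fields is
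\be\label{act}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2K_{i\bar j}\,\pa z^i\pa\bar z^j
+\tfrac12\Im N_{IJ}\,\F^I\F^J+\tfrac12\Re N_{IJ}\,\F^I{}^*\F^J\right].
\ee
The K\"ahler potential and the symmetric matrix $N$ are fixed by a holomorphic section $(X^I,F_I)$ \cite{cafpr}:
\be\label{sg}
e^{-K}=-2\Im(\bar X^IF_I),\qquad N_{IJ}X^J=F_I,\qquad
\bar N_{IJ}D_iX^J=D_iF_I ,
\ee
where $D_i=\pa_i+K_i$ and $K_i=\pa_iK$. The charges $p^I$ and $q_I$ are the fluxes, divided by $4\pi$, of $\F^I$ and of $\G_I=\Re N_{IJ}\F^J-\Im N_{IJ}{}^*\F^J$.

Write $y^a=(T,U)$. In the heterotic basis the tree-level section is
\be\label{tree}
X=(1,\,TU,\,iT,\,iU),\qquad F^{(0)}_I=-iS\,\eta_{IJ}X^J ,
\ee
where $\eta$ is the metric of signature $(2,2)$ defined by
$$X\cdot Y=X^0Y^1+X^1Y^0+X^2Y^3+X^3Y^2 .$$
We have $X\cdot X=0$ and $X\cdot\bar X=(T+\bar T)(U+\bar U)$. Thus $\Re X$ and $\Im X$ span a positive two-plane $\Pi(y)$. Every positive two-plane arises from exactly one $y$ with $\Re T,\Re U>0$. We call the tree-level action $I_0$.

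Let $\Pi\subset\mathbb R^4$ be a subspace of signature $(2,0)$ or $(2,1)$, and let
$$\D=\{y:\ X(y)\in\Pi\otimes\mathbb C\}.$$
The reflection which acts as $+1$ on $\Pi$ and as $-1$ on $\Pi^\perp$ is a symmetry of $I_0$. Its fixed configurations are
\be\label{sector}
y\in\D,\qquad \F\in\Pi ,
\ee
so (\ref{sector}) is a consistent truncation at tree level.

For signature $(2,0)$ the set $\D$ is a point, and (\ref{sg}) gives $N=-iS\eta$ on $\Pi$. With $S=e^{-\phi}+i\chi$ and an orthonormal basis of $\Pi$, the Lagrangian is that of axion-dilaton gravity,
\be\label{ad}
R-\tfrac12(\pa\phi)^2-\tfrac12e^{2\phi}(\pa\chi)^2
-\tfrac12\sum_{n=1}^2\left(e^{-\phi}\F^n\F^n-\chi\,\F^n{}^*\F^n\right).
\ee
Its rotating black holes are given in \cite{lto}. Let $p\in\Pi$ be the magnetic charge and $\eta\tilde q$, with $\tilde q\in\Pi$, the electric charge. Define, at spatial infinity,
\be\label{Z}
Z_1=e^{K/2}(\tilde q+iSp)\cdot X,\qquad Z_2=e^{K/2}(\tilde q-i\bar Sp)\cdot X .
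\ee
The solution with mass $M$ and angular momentum $J=M\alpha$ has the metric
\begin{align}
ds^2&=-\frac{\Delta}{\Sigma}(dt-\alpha\sin^2\!\vartheta\,d\varphi)^2
+\Sigma\Big(\frac{dr^2}{\Delta}+d\vartheta^2\Big)
+\frac{\sin^2\!\vartheta}{\Sigma}\big[(\Sigma+\alpha^2\sin^2\!\vartheta)d\varphi-\alpha\,dt\big]^2,
\nonumber\\
\Sigma&=r^2+\alpha^2\cos^2\!\vartheta-\frac{|Z_1Z_2|^2}{M^2},\qquad
\Delta=(r-M)^2+\alpha^2-\frac{\mu_1\mu_2}{M^2},\label{kerr}
\end{align}
where $\mu_n=M^2-|Z_n|^2$. The scalar and vector fields are given in Eqs.~(2.1), (2.2) and (2.8) of \cite{lto}. The field $S$ is non-constant unless $Z_1Z_2=0$. For $\mu_n>0$ and $\mu_1\mu_2\ge J^2$ the solution is a regular black hole. The entropies of its outer and inner horizons are
\be\label{ent}
{\cal S}_\pm=\pi\left(\mu_1+\mu_2\pm2\sqrt{\mu_1\mu_2-J^2}\right).
\ee
The combination
\be\label{inv}
\I=|Z_1|^2-|Z_2|^2=\frac{2\,\Im[(\tilde q\cdot X)(p\cdot\bar X)]}{X\cdot\bar X}
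\ee
does not depend on $S$.

For signature $(2,1)$ we take $\Pi$ to be spanned by the directions $I=0,1$ and by $v=(0,0,T_\infty,U_\infty)$, with real $T_\infty,U_\infty$. The ratio $T/U$ is then constant, and the truncated theory is the $ST^2$ model. Consider the charges
$$p=(p^0,p^1,0,0),\qquad \tilde q=\frac{Q\,v}{\sqrt{2T_\infty U_\infty}},$$
with $p^0,p^1>0$, and put $P_1=p^0\sqrt{2T_\infty U_\infty}$ and $P_2=p^1\sqrt{2/T_\infty U_\infty}$. The static solution with $S_\infty=1$ is \cite{cy}
\begin{gather}
ds^2=-\Lambda W\,dt^2+\Lambda^{-1}\Big(\frac{dr^2}{W}+r^2d\Omega_2^2\Big),\qquad
\Lambda^{-1}=\sqrt{H_1H_2}\,H_3,\nonumber\\
e^{\phi}=\frac{\sqrt{H_1H_2}}{H_3},\qquad (T,U)=\sqrt{\frac{H_2}{H_1}}\,(T_\infty,U_\infty).\label{stat}
\end{gather}
Here $W=1-2m/r$, $H_i=1+b_i/r$, and
\be\label{b}
b_1(b_1+2m)=P_1^2,\qquad b_2(b_2+2m)=P_2^2,\qquad b_3(b_3+2m)=Q^2 .
\ee
Black holes have $b_i\geq0$. The supersymmetric solution has $m=0$ and $b_i=(P_1,P_2,Q)$, for either sign of $Q$. For equal charges, $P_1=P_2$, the moduli are constant and (\ref{stat}) reduces to the solution of (\ref{ad}) found in \cite{gm}.

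\section{Loop-corrected 4D effective action}

We use the conventions of \cite{iofa}. The perturbatively exact prepotential is
$$
{\sf F}(Y)=-\frac{Y^1Y^2Y^3}{Y^0}-i\e\,(Y^0)^2h(T,U),\qquad \frac{Y^i}{Y^0}=i\,(S,T,U).
$$
We assume only that $h$ is holomorphic near the values taken by $T$ and $U$. This excludes the lines of enhanced gauge symmetry.

The heterotic basis is reached by the symplectic transformation $X^1=\pa{\sf F}/\pa Y^1$, $F_1=-Y^1$. The vector $X$ is the same as in (\ref{tree}), and
\be\label{sec}
F_I=-iS\,\eta_{IJ}X^J+\e L_I,\qquad
L=\big(-i(2h-Th_T-Uh_U),\ 0,\ -h_T,\ -h_U\big).
\ee
We call the action (\ref{act}) built from this section $I_\e$. The covector $L$ satisfies
\be\label{L}
X^IL_I=-2ih,\qquad \pa_aX^IL_I=-i\,\pa_ah .
\ee
The K\"ahler potential is given by
\be\label{V}
e^{-K}=(S+\bar S+\e V)\,X\cdot\bar X,\qquad V=-\frac{2\,\Im(\bar X^IL_I)}{X\cdot\bar X},
\ee
where $V$ is the Green--Schwarz function. The dilaton is $e^{-\phi}=\Re S+\e V/2$ \cite{wikalu}. With $\phi_\infty=0$, the local loop-counting parameter is $\e e^\phi$.

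A change $F_I\to F_I+\e C_{IJ}X^J$ with a constant real symmetric matrix $C$ only shifts the theta angles. We ask when the whole one-loop term is of this kind along $\D$.

\medskip\noindent{\bf Condition (C).} {\it There is a constant real symmetric matrix $C$ such that
\be\label{f}
f(y)=-ih(y)-\tfrac12C_{IJ}X^IX^J
\ee
vanishes on $\D$ together with $\pa_Tf$ and $\pa_Uf$.}
\medskip

By (\ref{L}), for any $C$ we have
\be\label{f2}
X^I(L-CX)_I=2f,\qquad \pa_aX^I(L-CX)_I=\pa_af .
\ee
Condition (C) holds in the following two cases.

\medskip\noindent{\it (a) The function $h$ is arbitrary, and $\Pi=\Pi(y_*)$ for any point $y_*$.}
At $y_*$ write
$$X=w_1+iw_2,\qquad L+\tfrac i2V\eta X=\xi_1+i\xi_2$$
with real vectors $w_n$ and real covectors $\xi_n$. By (\ref{V}), the contraction of the second expression with $\bar X$ is real. This means $\xi_2(w_1)=\xi_1(w_2)$. Since $w_1$ and $w_2$ are linearly independent, this is exactly the condition for a real symmetric $C$ with $Cw_n=\xi_n$ to exist. Hence
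\be\label{C}
CX=L+\tfrac i2V\eta X\qquad\hbox{at }y_* .
\ee
Because $X\cdot X=X\cdot\pa_aX=0$, Eq.~(\ref{f2}) gives $f=\pa_af=0$ at $y_*$.

\medskip\noindent{\it (b) The function $h$ is a real cubic form, and $\Pi$ is the subspace of signature $(2,1)$ of Sect.~2.}
Now $\D$ is the complex ray through $y_\infty$. The function $h/TU$ is homogeneous of degree one, so its gradient $\ell_a=\pa_a(h/TU)$ is constant and real along this ray. Take $C_{1a}=C_{a1}=-\ell_a$ for $a=2,3$, and set the other entries to zero. Then
$$f=-iTU\left(\frac{h}{TU}-\ell_ay^a\right),$$
which has a double zero along the ray.

\section{Equations of motion}

\noindent{\bf Theorem.} {\it Let $\Pi$ satisfy Condition (C). Take any solution $(g,\hat S,y,\F)$ of the tree-level equations which obeys (\ref{sector}), where $\hat S$ denotes its axion-dilaton. Then the same $g$, $y$ and $\F$, together with $S=\hat S-\e\sigma(y)$, solve all the equations of motion of $I_\e$, for every $\e$. The holomorphic function $\sigma$ is defined in (\ref{sigma}) below. The dilaton of the new solution is $e^{-\phi}=\Re\hat S$, and its charges are}
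\be\label{shift}
p=p^{(0)},\qquad q=q^{(0)}+\e\,Cp .
\ee

To prove this, we show that $I_\e$ differs from $I_0$ by a total derivative and by terms which are at least quadratic in the fields set to zero in (\ref{sector}).

Choose local holomorphic coordinates $(y^A,\delta)$ on the $(T,U)$ space in which $\D$ is given by $\delta=0$. In case (a) there are no coordinates $y^A$. We call a covector {\it transverse} if it is $O(\delta)$ and its restriction to $\Pi$ is $O(\delta^2)$. This property is preserved by complex conjugation and by the derivatives $\pa_A$.

Fix a point $y_*\in\D$ and put $X_*=X(y_*)$. Note that $\bar X_*\cdot X=(T+\bar T_*)(U+\bar U_*)\neq0$. Define
\be\label{sigma}
\hat S=S+\e\sigma(y),\qquad \sigma=\frac{i\,\bar X_*^I(L-CX)_I}{\bar X_*\cdot X}.
\ee
This is an invertible holomorphic change of variables. From now on we use $(\hat S,y)$ as the scalar fields, and tree-level quantities are evaluated at $(\hat S,y)$. The section (\ref{sec}) becomes
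\be\label{R}
F=-i\hat S\,\eta X+\e\,CX+{\cal R},\qquad {\cal R}=\e\,(L-CX+i\sigma\eta X).
\ee
The remainder ${\cal R}$ does not depend on $\hat S$. From (\ref{f2}) and (\ref{sigma}),
\be\label{R2}
X^I{\cal R}_I=2\e f,\qquad \pa_aX^I{\cal R}_I=\e\,\pa_af,\qquad \bar X_*^I{\cal R}_I=0 .
\ee

The vectors $X$ and $\pa_aX$ span the orthogonal complement of $X$, and $\bar X_*$ does not lie in it. Together they form a basis of $\mathbb C^4$. Since $f=O(\delta^2)$, Eq.~(\ref{R2}) gives ${\cal R}=O(\delta)$.

In the same way, at $\delta=0$ the vectors $X$, $\pa_AX$ and $\bar X_*$ form a basis of $\Pi\otimes\mathbb C$. Their contractions with ${\cal R}$ are $O(\delta^2)$. Any fixed vector of $\Pi$ is a combination of them up to $O(\delta)$, so its contraction with ${\cal R}$ is also $O(\delta^2)$. Thus ${\cal R}$ is transverse.

Next we insert (\ref{R}) into the K\"ahler potential. The matrix $C$ drops out because $\bar XCX$ is real, and
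$$
e^{-K}=2\,\Re\hat S\ X\cdot\bar X-2\,\Im(\bar X^I{\cal R}_I).
$$
The vector $\bar X$ lies in $\Pi\otimes\mathbb C$ up to $O(\delta)$, so the last term is $O(\delta^2)$. Therefore
\be\label{K}
K=K^{(0)}+O(\delta^2).
\ee
Comparison with (\ref{V}) shows that $\Re\hat S=e^{-\phi}$ on $\D$. It also follows from (\ref{K}) that the scalar kinetic terms of $I_\e$ and $I_0$ differ by terms at least quadratic in $\delta$ and $\pa_\mu\delta$.

For the gauge couplings we write
\be\label{nu}
N=N^{(0)}+\e\,C+\nu .
\ee
In Appendix B we show that $\nu w$ is transverse for every $w\in\Pi$. Split $\F=\F_\parallel+\F_\perp$ along $\Pi$ and $\Pi^\perp$. The three blocks of $\nu$ then contribute to the Lagrangian terms of order $\delta^2\F_\parallel^2$, $\delta\,\F_\parallel\F_\perp$ and $\F_\perp^2$.

Collecting these results, we have
\be\label{main}
I_\e=I_0+\frac{\e}{32\pi}\int d^4x\sqrt{-g}\;C_{IJ}\F^I{}^*\F^J+I' ,
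\ee
where the Lagrangian of $I'$ is at least quadratic in $\delta$, $\pa_\mu\delta$ and $\F_\perp$. The second term is topological. The first variation of $I'$ with respect to every field, including $\delta$ and the vector potentials along $\Pi^\perp$, vanishes at $\delta=\F_\perp=0$. On such configurations the Einstein, scalar and Maxwell equations of $I_\e$ coincide with those of $I_0$. Finally, $\nu\F=0$ there, so $\G=\G^{(0)}+\e C\F$. This gives (\ref{shift}) and completes the proof.

The shift of the electric charges is the Witten effect \cite{witten} for the theta angles $\e C$. In case (a) the proof used only $X\cdot X=0$, $X\cdot\bar X>0$ and (\ref{L}). It therefore also holds in the presence of any number of Wilson-line moduli.

\section{Exact metric and dilaton}

\subsection*{Rotating dyonic black holes}

Let $h$ be arbitrary. By the theorem and case (a), the black holes (\ref{kerr}) are exact solutions at every point $y$, with $S$ in (\ref{Z}) replaced by $\hat S=S+\e V/2$. By (\ref{shift}) and (\ref{C}), their charges are
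\be\label{charges}
p=\Re(\beta X),\qquad q=\e\,\Re(\beta L)+\Re(\gamma\,\eta X),
\ee
where $\beta$ and $\gamma$ are arbitrary complex numbers. The vector which enters (\ref{Z}) is
$$\tilde q=\Re\big[(\gamma-\tfrac i2\e\beta V)X\big].$$

The eight real parameters $T,U,\beta,\gamma$ can be traded for the eight charges. Indeed, (\ref{charges}) says that the projections of $p$ and of $\eta^{-1}(q-\e\Re\beta L)$ onto $\Pi(y)^\perp$ vanish, with $\beta=2p\cdot\bar X/X\cdot\bar X$. Suppose that $p$ and $\eta^{-1}q$ span a positive plane, and that $h$ is regular at the corresponding point. At $\e=0$ this plane solves the equations. A variation of the plane is a linear map $B:\Pi\to\Pi^\perp$, and it changes the two projections by $-(Bp,B\eta^{-1}q)$. This linearization is invertible. By the implicit function theorem there is a unique nearby solution $y(p,q)$ for all sufficiently small $\e$. The parameters $M$, $J$ and $\hat S_\infty$ remain free.

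The invariant (\ref{inv}) has a simple exact form. We have $\tilde q\cdot X=q_IX^I-\e\,pCX$. Also $XCX=-2ih$, and $\bar XCX$ is real. Hence
\be\label{I}
\I=\Im(\beta\,q_IX^I)+\e\,\Re(\beta^2h).
\ee
Eq.~(\ref{ent}) is now the entropy to all loop orders. Since $\mu_2-\mu_1=\I$, it implies
\be\label{prod}
{\cal S}_+{\cal S}_-=\pi^2(\I^2+4J^2),\qquad {\cal S}_{\rm ext}=\pi\sqrt{\I^2+4J^2}.
\ee

The static extremal black hole has $M=\max(|Z_1|,|Z_2|)$, and $Z_1$ is the central charge. It is supersymmetric for $\I>0$ and non-supersymmetric for $\I<0$. In both cases the horizon value of $\hat S$ minimizes
$$|Z_1|^2+|Z_2|^2=\tfrac12e^{\phi}(\tilde q-\chi p)^2+\tfrac12e^{-\phi}\,p\cdot p ,$$
where $\chi=\Im\hat S$. This gives $e^{-\phi_{\rm hor}}=|\I|/p\cdot p$, and so
\be\label{bc}
{\cal S}=\pi\,e^{-\phi_{\rm hor}}\;p\cdot p .
\ee
For $\I>0$ this is the formula of \cite{bcdklm}. We see that it also holds on the non-supersymmetric branch.

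\subsection*{Magnetic black holes with equal charges}

We now take real $T$ and $U$, with $h$ real for real arguments, as in \cite{iofa}. In (\ref{charges}) choose $\beta=p^0>0$ and $\gamma$ imaginary. Then
$$p=p^0(1,TU,0,0),\qquad P_1=P_2=P=p^0\sqrt{2TU},\qquad q_0=q_1=0,$$
and
\be\label{qperp}
q_2T-q_3U=-\e p^0(Th_T-Uh_U).
\ee
The combination $q_2T+q_3U$ is free. The solution is (\ref{stat}), for which $\I=PQ$. From (\ref{I}) we find
\be\label{kappa}
Q=\kappa P,\qquad \kappa=\frac{\e p^0h+q_2T+q_3U}{2p^0\,TU}.
\ee

For $q_2T+q_3U=0$ we recover $\kappa=\e h/2TU$. At points where $Th_T=Uh_U$ all electric charges then vanish. At other points there is a charge (\ref{qperp}) of order $\e$, which keeps $T/U$ constant. Electric charges of this order were also allowed in \cite{iofa}.

Explicitly, the exact magnetic black hole is
\be\label{mag}
ds^2=-\frac{r(r-2m)}{(r+b)(r+b_3)}\,dt^2+(r+b)(r+b_3)\left[\frac{dr^2}{r(r-2m)}+d\Omega_2^2\right],
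\qquad e^\phi=\frac{r+b}{r+b_3},
\ee
with $b=\sqrt{m^2+P^2}-m$ and $b_3=\sqrt{m^2+\kappa^2P^2}-m$. Its mass and entropy are
\be\label{mass}
M=\tfrac12\left(\sqrt{m^2+P^2}+\sqrt{m^2+\kappa^2P^2}\right),\qquad
{\cal S}=\pi(2m+b)(2m+b_3).
\ee
At tree level the surface $r=0$ is singular. For $\kappa\ne0$ it is a regular inner horizon of area $4\pi bb_3$.

Let $0<|\kappa|<1$. The supersymmetric solution has $m=0$ and $b_3=\kappa P$. It is (\ref{exact}), with mass $|Z_1|=P(1+\kappa)/2$. Expanding its inverse metric in $\kappa$, we reproduce (\ref{first}). The term kept in (\ref{first}) is the beginning of a geometric series, which converges only for $r>|\kappa|P$. What happens at smaller $r$ depends on the sign of $\kappa$.

\begin{itemize}
\item For $\kappa>0$, the point $r=0$ is replaced by an $AdS_2\times S^2$ horizon with entropy $\pi\kappa P^2$.

\item For $\kappa<0$, the spheres shrink to zero size at $r=|\kappa|P$. The curvature $R=\frac12(\pa\phi)^2$ diverges there as $(r-|\kappa|P)^{-3}$, and $g_{00}\to-\infty$. This is a naked singularity of the repulson type \cite{kl}. The $m\to0$ limit of (\ref{mag}) is a different solution, with $b_3=|\kappa|P$. It has the same charges and a regular horizon with entropy $\pi|\kappa|P^2$. Its mass $P(1+|\kappa|)/2$ exceeds the BPS bound by $|\kappa|P$.
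\end{itemize}
In neither case is the singularity replaced by a smeared centre.

Both signs of $h$ occur. For the model dual to the Calabi--Yau manifold with Euler number $-480$, the prepotential of \cite{hm}, in the normalization of \cite{bcdklm}, has the limit
$$
h\to-\frac{U^3}{3}+\frac{30}{\pi^3}\Big[\zeta(3)+2\sum_{l>0}{\rm Li}_3(e^{-2\pi lU})\Big],\qquad T\to\infty .
$$
This is positive at $U=1$ and negative for $U\ge2$. A real linear term added to $h$ is a theta angle and shifts $q_2$ and $q_3$. The combination (\ref{kappa}) is unaffected by it.

\subsection*{Unequal charges}

For a large torus, $h$ is dominated by its cubic part. Let $h$ be any real cubic form, for example $-U^3/3$. By the theorem and case (b), every solution of the $ST^2$ model is an exact solution, for every real value of $T/U$. This includes the rotating black holes obtained by truncating those of \cite{cc}.

In particular, (\ref{stat}) is exact for arbitrary $P_1$, $P_2$ and $m$. By (\ref{shift}) its electric charges are
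$$q_a=-\e\,\ell_a\,p^1+\frac{Q\,(\eta v)_a}{\sqrt{2T_\infty U_\infty}},\qquad a=2,3 .$$
We contract with $y^a_\infty$ and use $\ell_ay^a=h/TU$. For $q_2T_\infty+q_3U_\infty=0$ this gives
\be\label{uneq}
Q=\kappa P_2,\qquad \kappa=\frac{\e h}{2TU}\Big|_\infty,\qquad
{\cal S}=\pi\sqrt{(2m+b_1)(2m+b_2)}\;(2m+b_3).
\ee
The same alternative between a horizon and a repulson holds for the supersymmetric solution, with $b_3=\kappa P_2$.

\section{Discussion}

We have shown that the perturbatively exact heterotic action contains a copy of axion-dilaton gravity at every regular point of the $(T,U)$ moduli space. The seed solutions \cite{lto,cy,gm,cc} are known. So are the theta-angle ambiguity of $h$ and the invariant dilaton \cite{afgnt,wikalu}. To our knowledge, the identity (\ref{main}) and the resulting exact non-supersymmetric solutions are new.

The results of \cite{iofa}, and those obtained from the Killing spinor equations in \cite{iofa2}, are of first order in $\e$. In \cite{iofa} the coefficient of the $1/r$ correction was not fixed by the equations of motion. Eq.~(\ref{b}) explains this: the equation which determines $b_3$ is of second order in $\e$. At $m=0$ its two roots give the supersymmetric and the non-supersymmetric solution.

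The supersymmetric members of our family also follow from the stabilisation equations of \cite{bls}. That corrections to the prepotential can give a finite entropy with fewer charges was noticed in \cite{bcdklm}. In Appendix A we apply the stabilisation equations to unequal, purely magnetic charges and arbitrary $h$. We find $g_{ii}e^{\phi}=H_1H_2$ exactly, so the spatial metric in the string frame is not corrected. The sign of $h$ again decides whether a horizon can form.

Among the non-extremal solutions, those of \cite{gops} have constant scalars. Those of \cite{bds} have running scalars, for a cubic prepotential with a constant correction. In \cite{emv}, static solutions were found for a class of prepotentials which includes $STU+aU^3$, while for a general prepotential only the Reissner--Nordstr\"om solution was obtained. The solutions (\ref{kerr}), (\ref{charges}) rotate, have a running axion-dilaton, and retain the whole instanton sum in $h$.

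Our statements concern the two-derivative perturbative action. Higher-derivative terms are small for large horizons, and non-perturbative terms are small where $\e e^\phi$ is small. Outside the horizon of (\ref{mag}), for $|\kappa|<1$, we have
$$e^{-\phi}\ge\max\Big(|\kappa|,\ \frac{2m}{2m+P}\Big).$$
The exterior is therefore weakly coupled if $m\gg\e P$ or $|\kappa|\gg\e$. For the extremal solution with $\kappa=\e h/2TU$, however, the coupling at the horizon is $2TU/|h|$, independently of $\e$. Near this horizon, and near the repulson, non-perturbative terms need not be small, and the kinetic terms of the frozen fields need not stay positive. There our solutions show what the summed perturbation series gives, and it does not give a smeared singularity.

We have not obtained non-extremal solutions with running $T$ and $U$ for non-cubic $h$, and we have not studied stability.

\appendix
\section{Solution of the stabilisation equations}

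We use the following result of \cite{bls}. Let $(\H^I,\H_I)$ be harmonic functions on $\mathbb R^3$ with $\H^Id\H_I-\H_Id\H^I=0$. Determine the scalars and a complex function $\lambda$ from
$$\Re[\lambda\,(X^I,F_I)]=(\H^I,\H_I).$$
Then the metric $ds^2=-\Lambda\,dt^2+\Lambda^{-1}d\vec x^{\,2}$ with $\Lambda^{-1}=\frac14|\lambda|^2e^{-K}$ belongs to a half-supersymmetric solution. Its charges are the coefficients of $1/r$ in the harmonic functions.

Let $h$ be real for real arguments, and take $S,T,U,\lambda$ real. By (\ref{sec}) the only non-zero functions are
$$
\H^0=\lambda,\qquad \H^1=\lambda TU,\qquad \H_2=\lambda(SU-\e h_T),\qquad \H_3=\lambda(ST-\e h_U),
$$
and the constraint holds identically. We normalize them so that
$$\H^0=\frac{H_1}{\sqrt{2T_\infty U_\infty}},\qquad \H^1=H_2\sqrt{\frac{T_\infty U_\infty}{2}},\qquad H_n=1+\frac{P_n}{r}.$$
Eliminating $S$ and $\lambda$, we obtain
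\be\label{A1}
TU=\frac{\H^1}{\H^0},\qquad \H_2T-\H_3U+\e\H^0(Th_T-Uh_U)=0 .
\ee
For real moduli, $V=(h-Th_T-Uh_U)/TU$ and $e^{-K}=8TUe^{-\phi}$. Hence
\be\label{A2}
e^{-\phi}=\frac{\H_2T+\H_3U+\e\H^0h}{2\H^1},\qquad \Lambda^{-1}=H_1H_2\,e^{-\phi}.
\ee
The second equation in (\ref{A1}) says that $e^{-\phi}$ in (\ref{A2}) is stationary with respect to $T/U$ at fixed $TU$.

For purely magnetic charges, $\H_2$ and $\H_3$ are constants. The ratio $T/U$ then varies by $O(\e)$ at fixed $r$, and by stationarity this variation affects the metric only at order $\e^2$. Thus
$$
\Lambda^{-1}=(1-\kappa)\sqrt{H_1H_2}
+\frac{\e H_1^2}{2T_\infty U_\infty}\,h\Big(\sqrt{H_2/H_1}\;y_\infty\Big)+O(\e^2),
$$
with $\kappa$ as in (\ref{uneq}). For $P_1=P_2$ this agrees with (\ref{first}) and (\ref{exact}). For cubic $h$ it agrees with (\ref{uneq}).

Finally, suppose that the exact solution extends to $r=0$ with $e^{-\phi}>0$, and that $(T,U)$ tends to a regular point $(T_*,U_*)$. From (\ref{A1}) and (\ref{A2}),
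$$
T_*U_*=\frac{p^1}{p^0},\qquad (Th_T-Uh_U)_*=0,\qquad
e^{-\phi}\to\frac{\e h_*}{2T_*U_*},\qquad r^2\Lambda^{-1}\to\e\,(p^0)^2h_* .
$$
If $h_*>0$, there is a horizon with entropy $\pi\e(p^0)^2h_*$. The case $h_*<0$ is impossible, because $e^{-\phi}$ would vanish at some finite radius first. So $g_{ii}$ can stay finite at $r=0$ only in the degenerate case $h_*=0$.

\section{Exact gauge couplings}

We prove that $\nu w$ is transverse for $w\in\Pi$, where $\nu$ is defined in (\ref{nu}). All derivatives are taken in the variables $(\hat S,y)$.

Since $X$ does not depend on $\hat S$, we have $D_{\hat S}X=K_{\hat S}X$ with $K_{\hat S}=-e^KX\cdot\bar X\neq0$. Therefore (\ref{sg}) fixes $N$ on the vectors $X$, $\bar X$ and $\overline{\pa_aX}$. These form a basis of $\mathbb C^4$, so $N$ and $\nu$ are real-analytic wherever $e^{-K}>0$.

We substitute (\ref{R}) and (\ref{nu}) into (\ref{sg}) and subtract the tree-level relations. The matrix $C$ cancels. The relation $NX=F$, and the last relation in (\ref{sg}) for $i=\hat S$ and $i=A$, give
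\begin{align*}
\nu X&={\cal R},\\
\bar\nu X&={\cal R}-i\,\eta X\left(\frac1{K_{\hat S}}-\frac1{K^{(0)}_{\hat S}}\right),\\
\bar\nu\,\pa_AX&=\pa_A{\cal R}+K_A({\cal R}-\bar\nu X)
+\big(K_A-K^{(0)}_A\big)\big(F^{(0)}-\bar N^{(0)}X\big).
\end{align*}
By (\ref{K}), the differences $K_{\hat S}-K_{\hat S}^{(0)}$ and $K_A-K_A^{(0)}$ are $O(\delta^2)$. Up to $O(\delta^2)$, the right-hand sides are therefore ${\cal R}$, ${\cal R}$ and $\pa_A{\cal R}$, which are transverse. Hence $\nu e$ is transverse for each vector $e$ among $X$, $\bar X$ and $\overline{\pa_AX}$.

Write $e=e_\parallel+e_\perp$. We have $e_\perp=O(\delta)$, and for small $\delta$ the vectors $e_\parallel$ form a basis of $\Pi\otimes\mathbb C$. First,
$$\nu e_\parallel=\nu e-\nu e_\perp=O(\delta),$$
so $\nu w=O(\delta)$ for all $w\in\Pi$. Second, by the symmetry of $\nu$, for $w\in\Pi$,
$$\nu(e_\parallel,w)=(\nu e)(w)-(\nu w)(e_\perp)=O(\delta^2).$$
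This is the required statement.

\end{document}
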